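\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\P{\mathbb{P}}
\def\II{\mathcal{I}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\rH{\mathrm{H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The lifting problem for space curves in higher degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset\P^3$ be an integral complex curve of degree $d$. Let $s$ be the least degree of a surface containing $C$, and $\sigma$ the least degree of a curve containing its general plane section. Laudal's lemma says that $s>\sigma$ forces $d\le\sigma^2+1$.

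We extend this to larger values of $s-\sigma$: if $k\ge2$, $\sigma\ge2k+4$ and $s\ge\sigma+k$, then $d\le\sigma^2-k\sigma+k(k+2)$. From the Kummer double solid we construct curves with $s=\sigma+k$ and $d=\sigma^2-2(k-1)\sigma+k(3k-2)$.

The two numbers agree for $k=2$. This solves the first case of the lifting problem after Laudal's, for all $\sigma\ge 8$, and replaces Strano's bound $\sigma^2-\sigma+4$ by the sharp bound $\sigma^2-2\sigma+8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the theory of space curves rests on the general plane section, although this section can satisfy equations which do not come from the curve. For an integral curve $C\subset\P^3$ of degree $d$, let $s$ be the least degree of a surface containing $C$, and let $\sigma$ be the least degree of a plane curve containing the general plane section. Then $s\ge\sigma$. The \textit{lifting problem} asks how large $d$ can be when the inequality is strict. For $k\ge1$, let $F(\sigma,k)$ be the largest degree of an integral curve with the given value of $\sigma$ and with $s\ge\sigma+k$.

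For $k=1$ the answer is Laudal's lemma \cite{Lau}, in the form given by Gruson and Peskine \cite{GP82}: we have $F(\sigma,1)=\sigma^2+1$ for $\sigma\ge2$. Strano gave an approach through the syzygies of the plane section \cite{St87}, and proved in \cite{St92} that $F(\sigma,2)\le\sigma^2-\sigma+4$, apart from small values of $\sigma$. The next step of this pattern, $F(\sigma,3)\le\sigma^2-2\sigma+9$, is due, to the best of our recollection, to Tortora. We know of no earlier extension of these bounds to arbitrary $k$, and of no earlier sharp bound for any $k\ge2$. For other versions of the problem, see \cite{Mez} for higher dimension, \cite{CC} for higher codimension, \cite{DiN} for reducible curves, and \cite{Bon} for positive characteristic.

Our goal is to bound $F(\sigma,k)$ from both sides for every $k$, and to compute it for $k=2$. The two main theorems are as follows.

\begin{thm}[See Theorem \ref{upper1}]\label{upper}
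Let $k\ge2$, and let $C\subset\P^3$ be an integral curve with $\sigma\ge2k+4$ and $s\ge\sigma+k$. Then
\[
d\le\sigma^2-k\sigma+k(k+2).
\]
\end{thm}

For $k=2$ and $k=3$, this improves the bounds above by a term linear in $\sigma$. In the opposite direction we obtain:

\begin{thm}[See Theorem \ref{lower1}]\label{lower}
Let $k\ge1$ and $\sigma\ge3k-1$. There is an integral curve with this value of $\sigma$, with $s=\sigma+k$, and with
\[
d=\sigma^2-2(k-1)\sigma+k(3k-2).
\]
For $k=2$ the curve can be chosen smooth.
\end{thm}

Setting $k=2$ in both theorems gives:

\begin{cor}\label{sharp}
For $\sigma\ge8$ we have $F(\sigma,2)=\sigma^2-2\sigma+8$. Thus an integral curve with $\sigma\ge 8$ and $d>\sigma^2-2\sigma+8$ lies on a surface of degree $\sigma+1$, and this bound is sharp even for smooth curves.
\end{cor}

For $k\ge3$ and $\sigma\ge 3k+1$, the two bounds differ by $(k-2)(\sigma-2k)$, and we do not determine the exact value of $F(\sigma,k)$.

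\subsection*{Strategy of the proof}
We read the minimal resolution of the plane section one degree at a time, and record the rank of the part found so far. As long as this rank is at least three, the first difference of the Hilbert function falls quickly, and this bounds $d$. When the rank drops to two, we obtain a rank two bundle on the plane. We show that it is the restriction of a reflexive sheaf $E$ on $\P^3$, which fits into a sequence
\[
0\to\OO_{\P^3}(-f)\to E(-\sigma)\to\II_Y\to0
\]
for a curve $Y\supset C$ (Proposition \ref{descent}). Sequences of this shape occur as walls for ideal sheaves in tilt stability \cite{MS}, but no stability conditions are needed here. Sections of twists of $E$ give surfaces containing $C$.

Following Hartshorne \cite{H82}, we find such sections from Riemann--Roch and the inequality $c_3(E)\ge0$. This leaves one family of resolutions, which is responsible for the numbers $\sigma^2-\sigma+4$ and $\sigma^2-2\sigma+9$. For these resolutions, the general plane contains exactly one jumping line of maximal order. We study the surface formed by these lines, and show that $E(1)$ already has a section (Proposition \ref{chain}). The examples come from a family of lines with two members in the general plane, namely Kummer's congruence of bidegree $(2,2)$.

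\subsection*{Notation}
\begin{center}
\begin{tabular}{r l}
$\K$: & the function field of the dual projective space $(\P^3)^\vee$\\
$H$, $H_\K$: & a general complex plane, and the generic plane, defined over $\K$\\
$E_H$: & the restriction of a sheaf $E$ to $H$\\
$\Gamma$, $I$: & the scheme $C\cap H_\K$, and its homogeneous ideal in $H_\K$\\
$g_j$, $r_j$: & the numbers of minimal generators and relations of $I$ of degree $\sigma+j$\\
$\rho_j$: & the rank $\sum_{i\le j}(g_i-r_i)$\\
$u_j$: & the first difference of the Hilbert function of $\Gamma$ in degree $\sigma+j$
\end{tabular}
\end{center}

\subsection*{Conventions}
We work over $\C$. A \textit{curve} is a locally Cohen--Macaulay subscheme of $\P^3$ of pure dimension one. The letter $C$ always denotes an integral curve. The map $H_\K\to\P^3$ is flat, and its image consists of the non-closed points. By generic flatness, Betti numbers and local freeness on $H_\K$ carry over to a general complex plane. Projective bundles parametrize rank one quotients.

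\section{Plane sections and reflexive sheaves}

In this section, we collect the facts about resolutions and rank two sheaves which will be used later.

\subsection{The resolution of the plane section}
The scheme $\Gamma$ is the generic fibre of the map from a $\P^2$-bundle over $C$ to $(\P^3)^\vee$. Hence it is integral, and $I$ is prime. In particular, every minimal generator of $I$ is an irreducible polynomial. The minimal resolution of $I$ has length one, and it gives
\begin{equation}\label{hvector}
u_{-1}=\sigma,\qquad u_j=u_{j-1}+1-\rho_j\quad(j\ge0),\qquad d=\frac{\sigma(\sigma+1)}2+\sum_{j\ge0}u_j.
\end{equation}
The $u_j$ are non-negative, and once one of them is zero, so are all later ones.

The following is a form of the connectedness theorem of Gruson and Peskine \cite{GP78}.

\begin{lem}\label{HB}
Suppose that $u_j>0$, and that $I$ has at least two minimal generators of degree at most $\sigma+j$. Then $r_{j+1}\le\rho_j-2$. Equivalently, $\rho_{j+1}\ge2+g_{j+1}$.
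\end{lem}

\begin{proof}
Relations of degree at most $\sigma+j+1$ involve only generators of degree at most $\sigma+j$. So the Hilbert--Burch matrix of $I$ has the form $\left(\begin{smallmatrix}P&*\\0&Q\end{smallmatrix}\right)$, where the rows and columns of $P$ correspond to these generators and relations. The matrix $P$ is injective, and its cokernel maps non-trivially to $I$. Thus the rank $\rho_j-r_{j+1}$ of this cokernel is positive.

Suppose that the rank is one. Then $Q$ is square. Each generator of degree at most $\sigma+j$ is, up to a scalar, the product of $\det Q$ with a maximal minor of $P$. These minors have positive degree, since $P$ has at least two rows. As the generators are irreducible, $Q$ is empty. Then $\rho_i=1$ for all $i>j$, so $u_i=u_j>0$ for all $i>j$, which is impossible.
\end{proof}

\subsection{The socle lemma}

\begin{thm}[{Huneke--Ulrich \cite[Corollary 3.11]{HU}}]\label{socle}
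Let $N$ be a finitely generated graded module over a polynomial ring over $\C$, and let $\ell$ be a general linear form. If $\ell\colon N_i\to N_{i+1}$ is not injective, then $N/\ell N$ has a non-zero socle element of degree at most $i$.
\end{thm}

Part (1) of the next lemma is due to Strano \cite{St87}, and part (2) is its dual.

\begin{lem}\label{strano}
Let $Y$ be a curve, let $Z=Y\cap H$ be its general plane section, and let $I(Z)$ be the homogeneous ideal of $Z$ in $H$.
\begin{enumerate}
\item If $\rH^0(\II_Y(t))=0$ and $I(Z)_t\ne0$, then $I(Z)$ has a minimal relation of degree at most $t+2$.
\item If $I(Z)$ is generated in degrees at most $f-3$, then the restriction map
\[
\Ext^1(\II_Y,\OO_{\P^3}(-f))\to\Ext^1_H(\II_{Z/H},\OO_H(-f))
\]
is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M=\rH^1_*(\II_Y)$, which has finite length, and let $\ell$ be the equation of $H$. We have exact sequences
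\[
\rH^0(\II_Y(i+1))\to I(Z)_{i+1}\to M_i\xrightarrow{\ell}M_{i+1}\to\rH^1(\II_{Z/H}(i+1)).
\]

(1) Here $\ell$ is not injective on $M_{t-1}$. By Theorem \ref{socle}, the submodule $M/\ell M$ of $\rH^1_*(\II_{Z/H})$ has a socle element of degree at most $t-1$. The module $\rH^1_*(\II_{Z/H})$ embeds in $\bigoplus\rH^2_*(\OO_H(-b))$, where $b$ runs over the degrees of the minimal relations. So its socle lies in the degrees $b-3$.

(2) By Serre duality, it suffices to show that $\ell\colon M_{f-4}\to M_{f-3}$ is surjective. Suppose not, and let $N$ be the graded dual of $M$. Then $\ell$ is not injective on $N_{3-f}$, so $N/\ell N$ has a socle element of degree at most $3-f$. Dually, the kernel of $\ell$ on $M$ has a minimal generator of degree at least $f-3$. This kernel is a quotient of $I(Z)(1)$. Hence $I(Z)$ has a minimal generator of degree at least $f-2$, a contradiction.
\end{proof}

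\begin{lem}\label{ranktwo}
Suppose that $s>\sigma$, $m\ge1$ and $u_m>0$. Then $\rho_m\ge2$. If $\rho_m=2$, then $g_m=r_{m+1}=0$.
\end{lem}

\begin{proof}
Lemma \ref{strano}(1) gives $r_1+r_2>0$, so there are at least two generators of degree at most $\sigma+1$. Lemma \ref{HB} with $j=m$ gives $\rho_m\ge2+r_{m+1}$. Suppose that $\rho_m=2$, so that $r_{m+1}=0$. Then there are at least two generators of degree at most $\sigma+m-1$: this is clear for $m\ge2$, and for $m=1$ it follows from $r_1>0$. Now Lemma \ref{HB} with $j=m-1$ gives $g_m=0$.
\end{proof}

\subsection{Rank two reflexive sheaves}
We use the following facts from \cite[\S\S1--2]{H80}. A rank two reflexive sheaf $E$ on $\P^3$ has homological dimension at most one, and it is locally free outside a finite set $\Sing E$. Its third Chern class is the length of $\mathcal{E}xt^1(E,\OO_{\P^3})$, so $c_3\ge0$. Writing $a=c_1+2n$, the Riemann--Roch formula is
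\begin{equation}\label{RR}
\chi(E(n))=(a+4)\left(\frac{a^2+2a+3}{6}-\frac{c_2+c_1n+n^2}{2}\right)+\frac{c_3}2.
\end{equation}

\begin{lem}\label{chi}
If $\rH^1(E_H(i))=0$ for all $i>n$, then $h^0(E(n))\ge\chi(E(n))$.
\end{lem}

\begin{proof}
The maps $\rH^2(E(i-1))\to\rH^2(E(i))$ are injective for $i>n$. By Serre vanishing, $\rH^2(E(n))=0$.
\end{proof}

\section{Lifting a rank two bundle from the plane}

In this section, we show that a rank two part of the resolution of $I$ comes from $\P^3$ when it is followed by a degree without relations. The idea of differentiating with respect to the plane goes back to \cite{Lau,GP82,St87}; see also \cite{Gr}.

\begin{prop}\label{descent}
Let $m\ge1$ satisfy $\rho_{m-1}-r_m=2$ and $r_{m+1}=0$. Set
\[
c=\sum_{j=0}^{m-1}(\rho_j-2),\qquad f=2\sigma-c.
\]
Then $f\ge\sigma+m+2$, and there is a rank two reflexive sheaf $E$ on $\P^3$ with $c_1(E)=c$ such that:
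\begin{enumerate}
\item for general $H$, the bundle $E_H$ has a minimal resolution
\[
0\to\bigoplus_{j\le m}\OO_H(-j)^{r_j}\to\bigoplus_{j<m}\OO_H(-j)^{g_j}\to E_H\to0;
\]
\item $\rH^0(E(j))=0$ whenever $\sigma+j<\min(s,f)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\rho_{m+1}\ge\rho_m\ge2$. So \eqref{hvector} gives $u_{m-1}\ge u_{m+1}+2\ge2$. It also gives $u_{m-1}=\sigma-m-c$, and hence $f\ge\sigma+m+2$.

\smallskip
\noindent\textbf{Step 1: the bundle on the plane.}
Let $J\subset I$ be the ideal generated by the elements of degree less than $\sigma+m$. It contains two non-proportional irreducible forms, so it defines a finite subscheme $\Gamma'\supset\Gamma$ of $H_\K$. Let $P$ be the block of the Hilbert--Burch matrix given by the generators of degree less than $\sigma+m$ and the relations of degree at most $\sigma+m$. Its cokernel sheaf $W$ has rank two and maps onto $\II_{\Gamma'}$. We have
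\[
c_1(W(\sigma+m))=\sum_{j<m}(m-j)(g_j-r_j)=\sum_{j=0}^{m-1}\rho_j=c+2m,
\]
so $c_1(W)=-f$.

We claim that $W$ is locally free. This is clear if $P$ has no columns. Otherwise, the columns of $P$, extended by zeros, are columns of the Hilbert--Burch matrix, so they are independent away from $\Gamma$. Suppose that $P$ drops rank at the point $\Gamma$. Then its maximal minors lie in $I$. The minor omitting two generators of degrees $a$ and $a'$ has degree $a+a'-f$, which is less than $\sigma$ if $a=\sigma$. Hence, after deleting the row of a generator $G$ of degree $\sigma$, all maximal minors vanish identically. Since $P$ is injective, some combination of its columns is then a non-zero relation involving only $G$. This is absurd, and the claim follows.

We therefore have an exact sequence
\begin{equation}\label{planeseq}
0\to\OO_{H_\K}(-f)\to W\to\II_{\Gamma'}\to0.
\end{equation}
It is exact on global sections in all twists. So $J$ is the homogeneous ideal of $\Gamma'$, and its minimal resolution consists of $P$ and one further relation, of degree $f$.

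\smallskip
\noindent\textbf{Step 2: the scheme $\Gamma'$ is a plane section.}
Choose coordinates $x,y,z,w$ on $\P^3$ such that $z$ does not vanish at any of the finitely many points of $\Gamma'$. Write $H_\K$ as $w=\xi x+\eta y+\zeta z$, with $\K=\C(\xi,\eta,\zeta)$. The derivations
\[
D_1=z\partial_\xi-x\partial_\zeta,\qquad D_2=z\partial_\eta-y\partial_\zeta,\qquad D_3=x\partial_\eta-y\partial_\xi
\]
of $\K[x,y,z]$ have degree one, and they annihilate $x,y,z,w$. So they preserve the ideal generated by the equations of $C$, and also its saturation $I$. They satisfy $yD_1-xD_2+zD_3=0$.

We show that they preserve $J$. Only elements $G\in I_{\sigma+m-1}$ have to be checked. Let $G_\alpha$ be the minimal generators of $I$ of degree $\sigma+m$, and write $D_iG\equiv\sum_\alpha\mu_{i\alpha}G_\alpha$ modulo $J$, with $\mu_{i\alpha}\in\K$. Then
\[
\sum_\alpha(y\mu_{1\alpha}-x\mu_{2\alpha}+z\mu_{3\alpha})G_\alpha\in J.
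\]
This gives a relation of degree $\sigma+m+1$ among the minimal generators. Since $r_{m+1}=0$, it is a combination of relations of lower degree, and those do not involve the $G_\alpha$. Hence all $\mu_{i\alpha}$ vanish.

Now set $z=1$, and let $\mathfrak b\subset\K[x,y]$ be the ideal obtained from $J$. Put $B=\C[x,y,w]$ and $\mathfrak c=\mathfrak b\cap B$. The ring $\K[x,y]$ is a localization of $B[\xi,\eta]$, on which $D_1$ and $D_2$ are the two partial derivatives over $B$. By Taylor's formula, an ideal of $B[\xi,\eta]$ which is stable under both derivatives is generated by its intersection with $B$. Thus $\mathfrak c$ generates $\mathfrak b$.

Let $Y\subset\P^3$ be the closure of the affine scheme defined by $\mathfrak c$. As $\Gamma'$ is finite, $Y$ has dimension at most one. It has no closed associated points, because $B/\mathfrak c$ injects into $(B/\mathfrak c)\otimes_B\K[x,y]$. The finite set $Y\cap\{z=0\}$ does not meet $H_\K$. So $Y$ is a curve with $Y\cap H_\K=\Gamma'$, and in particular $Y\supset C$.

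\smallskip
\noindent\textbf{Step 3: the extension lifts.}
For general $H$, we specialize \eqref{planeseq} to an extension of $\II_{Y\cap H/H}$ by $\OO_H(-f)$ with locally free middle term $W_H$. By the resolution found in Step 1, the space
\[
\Ext^1_H(\II_{Y\cap H/H},\OO_H(-f))=\rH^1(\II_{Y\cap H/H}(f-3))^\vee
\]
is one-dimensional. The ideal of $Y\cap H$ is generated in degrees at most $\sigma+m-1\le f-3$. So Lemma \ref{strano}(2) lifts the extension on one general plane $H_0$ to a sequence
\[
0\to\OO_{\P^3}(-f)\to E(-\sigma)\to\II_Y\to0.
\]
The sheaf $E$ is locally free along $H_0$, and hence outside a finite set. It has depth at least two at every closed point, since $\II_Y$ does. Thus $E$ is reflexive. Its restriction to a general plane $H$ is locally free, so the restricted extension does not split. Therefore $E_H\cong W_H(\sigma)$, which proves (1). Part (2) follows from the sequence and $\II_Y\subset\II_C$.
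\end{proof}

\section{The congruence of jumping lines}

In this section, we treat the resolutions for which Riemann--Roch alone is not strong enough.

\begin{defn}
Let $c\ge0$. A rank two reflexive sheaf $E$ on $\P^3$ is of \textit{chain type $c$} if, for general $H$, there is a minimal resolution
\[
0\to\bigoplus_{j=2}^{c+2}\OO_H(-j)\to\OO_H\oplus\OO_H(-1)\oplus\bigoplus_{j=1}^{c+1}\OO_H(-j)\to E_H\to0.
\]
In this case $c_1(E)=c$ and $c_2(E)=(c+1)^2$.
\end{defn}

\begin{prop}\label{chain}
If $E$ is of chain type $c$, then $\rH^0(E(1))\ne0$.
\end{prop}

We need two lemmas, in both of which $E$ is of chain type $c\ge1$. Call a line $L$ \textit{special} if it avoids $\Sing E$ and there is a non-zero map $E\to\OO_L(-c-1)$.

\begin{lem}\label{line}
A general plane $H$ contains exactly one special line $L$. We have $E|_L\cong\OO_L(2c+1)\oplus\OO_L(-c-1)$, and the kernel of $E_H\to\OO_L(-c-1)$ has the resolution of chain type $c-1$.
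\end{lem}

\begin{proof}
There is a single generator of degree $c+1$. It can occur only in the last relation, with a linear coefficient $\lambda$. If $\lambda=0$, then $\OO_H(-c-1)$ is a direct summand of $E_H$. Then $E_H$ splits, contrary to the minimality of the resolution. So $\lambda$ defines a line $L$.

Removing the last generator and the last relation leaves a subcomplex with quotient $\lambda\colon\OO_H(-c-2)\to\OO_H(-c-1)$. This gives a surjection $E_H\to\OO_L(-c-1)$ with the stated kernel, and also the splitting type on $L$. Any map $E_H\to\OO_{L'}(-c-1)$ annihilates the generators of degree at most $c$, and so factors through $\OO_L(-c-1)$. If it is non-zero, then $L'=L$.
\end{proof}

Being special is a closed condition on the lines avoiding $\Sing E$. By Lemma \ref{line}, the closure of the set of special lines in the Grassmannian has a component $\Sigma_0$ for which the projection
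\[
\{(L,H):L\in\Sigma_0,\ L\subset H\}\to(\P^3)^\vee
\]
is birational. The source is a $\P^1$-bundle over $\Sigma_0$. So $\Sigma_0$ is a unirational surface, and hence rational.

Let $\Sigma$ be the minimal resolution of the normalization of $\Sigma_0$. Let $V$ be the tautological rank two quotient of $\rH^0(\OO_{\P^3}(1))\otimes\OO_\Sigma$, and let $A=c_1(V)$ be the Pl\"ucker class, which is nef and big. The universal line $X=\P(V)$ has maps
\[
p\colon X\to\Sigma,\qquad\pi\colon X\to\P^3.
\]
We write $h$ for the class of $\pi^*\OO(1)$, and we omit $p^*$ on divisors. A general linear form gives a section of $V$ which vanishes at one reduced point, and this is a general point of $\Sigma$. In particular $c_2(V)=1$.

\begin{lem}\label{surface}
The surface $\Sigma$ is $\P^2$ or a Hirzebruch surface. If $\pi$ is dominant, then the class $2h-A$ is effective on $X$.
\end{lem}

\begin{proof}
A general linear form gives a non-split sequence
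\begin{equation}\label{koszul}
0\to\OO_\Sigma\to V\to\II_q(A)\to0,
\end{equation}
where $q$ is a general point. By Serre duality, $\rH^1(\II_q(K_\Sigma+A))\ne0$. On the other hand, $\rH^1(K_\Sigma+A)=0$ by Kawamata--Viehweg vanishing. So every section of $K_\Sigma+A$ vanishes at $q$, and hence $\rH^0(K_\Sigma+A)=0$.

A general member of $|A|$ is therefore a smooth rational curve, and $h^0(A)=A^2+2$. Thus $|A|$ maps $\Sigma$ birationally onto a surface of minimal degree. By del Pezzo's theorem \cite{EH}, this is a plane, a Veronese surface, a rational normal scroll, or a cone over a rational normal curve. It is normal, and finite and birational over $\Sigma_0$, so it is the normalization of $\Sigma_0$. This proves the first claim.

From \eqref{koszul} we also get $\rH^0(V(K_\Sigma))=0$. Since $V^\vee\subset\OO_\Sigma^4$, Serre duality gives $\rH^2(V^\vee\otimes V)=0$. Hence
\[
h^0(V^\vee\otimes V)\ge\chi(V^\vee\otimes V)=4+A^2-4c_2(V)=A^2.
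\]
If $\pi$ is dominant, then $A^2=h^3+c_2(V)\ge2$. So $V$ has a non-zero traceless endomorphism. This is a section of $\Sym^2V(-A)=p_*\OO_X(2h-A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
We use induction on $c$. For $c=0$, Lemma \ref{chi} and \eqref{RR} give $h^0(E(1))\ge5$. Let $c\ge1$. There are two cases.

\smallskip
\noindent\textbf{(1) The map $\pi$ is not dominant.}
Its image is an irreducible surface containing a two-dimensional family of lines, so it is a plane $\Pi$. The bundle $(E|_\Pi)^{\vee\vee}$ has generic splitting type $(2c+1,-c-1)$. As the gap exceeds one, the Grauert--M\"ulich theorem \cite[Chapter II, Theorem 2.1.4]{OSS} gives a saturated rank one subsheaf which restricts to $\OO(2c+1)$ on the general line. So $E$ has a quotient which is torsion-free of rank one on $\Pi$, and which restricts to $\OO(-c-1)$ on the general line. The kernel $E'\subset E$ is reflexive, and it is of chain type $c-1$ by Lemma \ref{line}. By induction, $E'(1)$ has a section.

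\smallskip
\noindent\textbf{(2) The map $\pi$ is dominant.}
The set $\pi^{-1}(\Sing E)$ is finite over a proper closed subset of $\Sigma$, so it has codimension at least two. A two-term locally free resolution of $E$ therefore pulls back to a resolution of $\pi^*E$. It follows that $\pi^*E$ is torsion-free, with $c_1=ch$ and $c_2=(c+1)^2h^2$.

Take the saturated rank one subsheaf of $\pi^*E$ which restricts to $\OO(2c+1)$ on the general fibre of $p$. Its double dual is a line bundle $\LL$ of class $(2c+1)h+D$, for some divisor $D$ on $\Sigma$. The quotient is torsion-free of rank one, with first Chern class $-(c+1)h-D$. The second Chern class of a torsion-free sheaf of rank one is effective. Hence
\[
Z=(c+1)^2h^2+\bigl((2c+1)h+D\bigr)\bigl((c+1)h+D\bigr)
\]
is the class of an effective one-cycle, possibly zero. Using $p_*(h^2)=A$, $p_*(hD)=D$ and $p_*(D^2)=0$, we get
\[
p_*Z=(3c+2)\bigl((c+1)A+D\bigr).
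\]
On $\P^2$ or a Hirzebruch surface, a divisor class with an effective positive multiple is itself effective. So by Lemma \ref{surface}, the class
\[
c_1(\LL)+h=(c+1)(2h-A)+\bigl((c+1)A+D\bigr)
\]
is effective. This gives a non-zero section of $(\pi^*E(1))^{\vee\vee}$.

It remains to bring this section down to $\P^3$. Let $U\subset\P^3$ be an open set, with complement of codimension at least two, over which $\pi$ is finite and flat and $E$ is locally free. Over $U$, the section gives a non-zero map
\[
(\pi_*\omega_X)(4)\cong(\pi_*\OO_X)^\vee\to E(1).
\]
By Koll\'ar's theorem \cite[Theorem 2.1]{Kol}, we have $\rH^i((\pi_*\omega_X)(j))=0$ for $i,j>0$. So $(\pi_*\omega_X)(4)$ is $0$-regular, and hence globally generated. One of its global sections must then map to a non-zero section of $E(1)$ over $U$. This section extends to $\P^3$, since $E$ is reflexive.
\end{proof}

\begin{cor}\label{threes}
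Let $m\ge2$, and suppose that $u_m>0$ and $(\rho_0,\dots,\rho_m)=(1,3,\dots,3,2)$. Then $s\le\sigma+1$.
\end{cor}

\begin{proof}
We may assume $s>\sigma$. We have $g_0=1$, so $r_1=0$ and $g_1=2$. Lemma \ref{strano}(1) gives $r_2\ge1$. Lemma \ref{HB} gives $r_j\le1$ for $2\le j\le m$, and $r_{m+1}=0$. Let $i\ge2$ be the least index with $r_{i+1}=0$. Then $i\le m$, $r_2=\dots=r_i=1$, and $g_j=1$ for $2\le j<i$. Since $\rho_{i-1}-r_i=2$, Proposition \ref{descent} applies with $i$ in place of $m$. It gives a sheaf $E$ of chain type $i-2$, with $f>\sigma+1$. By Proposition \ref{chain} we have $\rH^0(E(1))\ne0$, so $s\le\sigma+1$.
\end{proof}

\section{Sheaves from the Kummer double solid}\label{kummer}

In this section, we construct the sheaves which produce our examples. They are direct images of line bundles under a double cover, as in Schwarzenberger's construction on the plane \cite{Sch}.

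Let $Q$ be a smooth hyperplane section of the Grassmannian of lines in $\P^3$, in its Pl\"ucker embedding. Let $\Sigma\subset Q$ be a smooth quadric section. This is Kummer's congruence of bidegree $(2,2)$. It is a del Pezzo surface of degree four. We define $V$, $A$, $X$, $p$, $\pi$ and $h$ for this surface as in the previous section. Then
\[
K_\Sigma=-A,\qquad A^2=4,\qquad K_X=-2h.
\]
For $x\in\P^3$, the members of $Q$ passing through $x$ form a line $\Lambda_x\subset Q$, and every line on $Q$ arises from exactly one $x$. The map $p$ identifies $\pi^{-1}(x)$ with $\Lambda_x\cap\Sigma$. So the sixteen lines on $\Sigma$ give sixteen points of $\P^3$ whose fibres are lines. Over the complement $U$ of these points, $\pi$ is finite and flat of degree two. In particular $h^3=2$ and $c_2(V)=A^2-h^3=2$.

For $k\ge1$, define
\[
E_k=\pi_*\OO_X\bigl(k(A-h)\bigr).
\]

\begin{lem}\label{Ek}
The sheaf $E_k$ is reflexive of rank two, and it has the following properties.
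\begin{enumerate}
\item $\rH^0(E_k(j))=0$ for $j<k$, and $E_k(k)$ is generated over $U$ by its global sections.
\item For general $H$, we have $\rH^0(E_{k,H})\ne0$ and $\rH^0(E_{k,H}(-1))=0$.
\item $c_1(E_k)=2k-2$ and $c_2(E_k)=k(3k-2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sheaf is locally free of rank two on $U$. It is the direct image of its restriction to $U$, since $X\setminus\pi^{-1}(U)$ has codimension two. So it is reflexive.

(1) We have $\rH^0(E_k(j))=\rH^0(X,kA+(j-k)h)$. For $j<k$, this divisor has negative degree on the fibres of $p$. For $j=k$, we get $\rH^0(\Sigma,kA)$. As $kA$ is very ample, its sections surject onto each length two scheme $\Lambda_x\cap\Sigma$.

(2) The surface $S=\pi^{-1}(H)$ is the blow-up of $\Sigma$ at the two zeros of the corresponding section of $V$. Let $\Delta$ be the sum of the two exceptional curves. On $S$ we have $h=A-\Delta=-K_S$, so $E_{k,H}=\pi_*\OO_S(k\Delta)$. This has a section. The divisor $k\Delta-h$ is not effective, since its intersection with the nef class $A$ is $-4$.

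(3) On $S$ we have $h^2=h\Delta=2$ and $\Delta^2=-2$. Riemann--Roch on $S$ gives
\[
\chi(E_{k,H}(n))=n^2+(2k+1)n+1+k-k^2.
\]
Riemann--Roch on $H$ gives $n^2+(c_1+3)n+2+\frac12c_1(c_1+3)-c_2$ for the same number. Comparing coefficients proves the claim.
\end{proof}

\begin{lem}\label{local}
The sheaf $E_2(2)$ is globally generated. At each of the sixteen points outside $U$, it is locally the cokernel of a map $\OO\to\OO^3$ given by a regular system of parameters.
\end{lem}

\begin{proof}
The divisor $2A-h$ has degree $-1$ on the fibres of $p$, so it has no cohomology. Its higher direct images under $\pi$ vanish by relative Kawamata--Viehweg vanishing, since $2A-h-K_X=2A+h$ is nef and big. Hence $\chi(E_2(1))=0$. With $c_1=2$ and $c_2=8$, formula \eqref{RR} gives $c_3(E_2)=16$.

For $x\notin U$, the composition
\[
\rH^0(\Sigma,2A)=\rH^0(E_2(2))\to E_2(2)\otimes\C(x)\to\rH^0(\OO_{\Lambda_x}(2))=\C^3
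\]
is surjective. So $E_2$ is not free at $x$. As $c_3=16$, the sheaf $\mathcal{E}xt^1(E_2,\OO)$ has length exactly one at each of the sixteen points. This gives the local description. The fibre at $x$ then has dimension three, so the first map above is surjective as well.
\end{proof}

\section{The upper bound}

We now combine the results on the resolution of the plane section. The main point is that the rank $\rho_j$ cannot drop to two too early.

\begin{lem}\label{late}
Suppose that $k\ge2$, $\sigma\ge2k+4$ and $s\ge\sigma+k$. Let $m\ge1$ satisfy $u_m>0$, $\rho_m=2$, and $\rho_j\ge3$ for $1\le j<m$. Then
\[
\sum_{j=0}^{m-1}(\rho_j-2)\ge k.
\]
\end{lem}

\begin{proof}
Call this sum $c$, and suppose that $c<k$. By Lemma \ref{ranktwo} we have $g_m=r_{m+1}=0$. So Proposition \ref{descent} gives a sheaf $E$ with $c_1(E)=c$. We have $\sigma+c<s$ and $\sigma+c<2\sigma-c$, and hence $\rH^0(E(c))=0$.

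If $m=1$, then $c=r_1\ge0$. If $m\ge2$, then $c\ge m-2$, because $\rho_0\ge1$. The resolution of $E_H$ gives $\rH^1(E_H(i))=0$ for $i\ge m-2$. So Lemma \ref{chi} applies with $n=c$, and \eqref{RR} gives
\[
0\ge\chi(E(c))=\frac{3c+4}{2}\bigl((c+1)^2-c_2(E)\bigr)+\frac{c_3(E)}2.
\]
Thus $c_2(E)\ge(c+1)^2$.

On the other hand, computing $c_2$ from the resolution and summing by parts, we find
\[
c_2(E)=\frac{c(c+1)}2+\sum_{j=1}^{m-1}j(\rho_j-2).
\]
The numbers $\rho_j-2$ for $1\le j<m$ are positive integers, with sum $c+2-\rho_0\le c+1$. Therefore the last sum is at most $1+2+\dots+(c+1)$, and $c_2(E)\le(c+1)^2$. Equality forces $(\rho_0,\dots,\rho_m)=(1,3,\dots,3,2)$. But then Corollary \ref{threes} gives $s\le\sigma+1$, a contradiction.
\end{proof}

\begin{thm}\label{upper1}
Theorem \ref{upper} holds.
\end{thm}

\begin{proof}
Put $e_j=\sum_{i=0}^j(\rho_i-2)$, so that $u_j=\sigma-1-j-e_j$ by \eqref{hvector}. Let $j\ge0$ satisfy $u_j>0$. By Lemma \ref{ranktwo}, we have $\rho_i\ge2$ for $1\le i\le j$. If all these ranks are at least three, then $e_j\ge j-1$. Otherwise, Lemma \ref{late}, applied to the first index $m\ge 1$ with $\rho_m=2$, gives $e_j\ge k$. Hence for every $j\ge0$ we have
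\begin{equation}\label{profile}
u_j\le\max(\sigma-2j,\ \sigma-1-k-j,\ 0).
\end{equation}
Summing over $j$ gives
\[
d\le\frac{\sigma(\sigma+1)}2+\sum_{j=0}^k(\sigma-2j)+\frac{(\sigma-2k-2)(\sigma-2k-1)}2=\sigma^2-k\sigma+(k+1)^2.
\]

Suppose that equality holds. Then \eqref{profile} is an equality for all $j$. So $u_{k+2}=\sigma-2k-3>0$ and $(\rho_0,\dots,\rho_{k+2})=(1,3,\dots,3,2)$. Corollary \ref{threes} gives $s\le\sigma+1$, a contradiction. Therefore $d\le\sigma^2-k\sigma+k(k+2)$.
\end{proof}

\section{The curves of large degree}

Finally, we take zero schemes of sections of the sheaves from Section \ref{kummer}.

\begin{thm}\label{lower1}
Theorem \ref{lower} holds.
\end{thm}

\begin{proof}
Put $n=\sigma-2k+2$, so that $n\ge k+1$. By Lemma \ref{Ek}(1), global sections of $E_k(n)$ take arbitrary values at any two distinct points of $U$. Let $t$ be a general section. Its zero scheme in $U$ is smooth of dimension one, or empty. By the Serre correspondence \cite[Theorem 4.1]{H80}, we have a sequence
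\begin{equation}\label{serre}
0\to\OO_{\P^3}(-n)\xrightarrow{t}E_k\to\II_Y(\sigma)\to0,
\end{equation}
where $Y$ is a curve of degree
\[
c_2(E_k(n))=n\sigma+k(3k-2)=\sigma^2-2(k-1)\sigma+k(3k-2)>0.
\]
As $Y$ is locally Cohen--Macaulay and generically smooth, it is reduced.

To see that $Y$ is irreducible, consider the triples $(t,x,x')$ with $x\ne x'$ in $U$ and $t(x)=t(x')=0$. They form a vector bundle over the complement of the diagonal in $U\times U$, and hence an irreducible variety. Let $Y^\circ$ be the zero scheme in $U$ of the generic section. It follows that $Y^\circ\times Y^\circ$ is irreducible, since its diagonal is nowhere dense. Thus $Y^\circ$ is geometrically irreducible, and $Y$ is irreducible for general $t$.

For $j<n$, the sequence \eqref{serre} and its restriction to a general plane give
\[
\rH^0(\II_Y(\sigma+j))=\rH^0(E_k(j)),\qquad\rH^0(\II_{Y\cap H/H}(\sigma+j))=\rH^0(E_{k,H}(j)).
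\]
Since $k<n$, Lemma \ref{Ek} shows that the least degree of a curve through $Y\cap H$ is $\sigma$, and that the least degree of a surface through $Y$ is $\sigma+k$.

Now let $k=2$ and $x\notin U$. By Lemma \ref{local}, the general section $t$ is one of three minimal generators of the stalk of $E_2(n)$ at $x$. So $\II_{Y,x}$ is the cokernel of a map $\OO\to\OO^2$ given by two members of a regular system of parameters. By the Hilbert--Burch theorem, these two elements generate $\II_{Y,x}$. Hence $Y$ is smooth at $x$.
\end{proof}

Notice that for $k=1$ the sheaf $E_1$ has $c_1=0$ and $c_2=1$, and the construction gives curves of degree $\sigma^2+1$. So the same congruence of lines produces extremal curves both for Laudal's lemma and for Corollary \ref{sharp}.

\end{document}
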